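\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{Weak and strong testability of ergodic processes:\\
complementary hypotheses, exact criteria,\\ and a sharp mixing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
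\maketitle

\begin{abstract}
Yao constructed two families of stationary ergodic processes that can be
distinguished in probability but not almost surely. We show that this happens
even for complementary hypotheses. There is a countable family of mixing Markov
chains that can be tested in probability against \emph{all} other ergodic
processes, but cannot be tested almost surely, even against a relatively closed
family of Bernoulli processes. We give a necessary and sufficient condition for
almost sure testability of an arbitrary pair of hypotheses, and one for
testability in probability of a complementary pair. We prove that the two
notions agree for processes with at least one Rosenblatt mixing coefficient
below the maximal value $1/4$. Finally, we separate weak from strong asymmetric
testability, and disprove Ryabko's conjecture that asymmetric testability
implies almost sure testability.
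\end{abstract}

\section{Introduction}

Let $\Omega=\{0,1\}^{\Z}$, with left shift $T$. Let $\cM$ be the compact convex
set of stationary laws on $\Omega$, with the weak topology, and let
$\cE\subset\cM$ be the set of ergodic laws. One-sided stationary laws extend
uniquely to $\Omega$, so using two-sided sequences changes nothing.

A \emph{test} is a sequence of maps $\varphi_n:\{0,1\}^n\to\{0,1\}$, applied to
$x_1^n=(x_1,\dots,x_n)$. Let $H_0,H_1\subset\cE$ be disjoint.
\begin{itemize}
\item The pair $(H_0,H_1)$ is \emph{weakly testable} if some test satisfies
$\varphi_n\to i$ in probability under every $P\in H_i$, for $i=0,1$. It is
\emph{strongly testable} if this can be achieved with almost sure convergence.
\item A test has \emph{level} $\varepsilon$ if $P(\varphi_n=1)\le\varepsilon$
for all $n$ and all $P\in H_0$. The pair is \emph{weakly} (\emph{strongly})
\emph{asymmetrically testable} if, for every $\varepsilon\in(0,1)$, some test of
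level $\varepsilon$ tends to $1$ in probability (almost surely) under every
$P\in H_1$.
\end{itemize}
For complementary pairs, weak and strong testability are what Morvai and Weiss
\cite{MW} call classification in probability and pointwise classification.

\subsection*{Previous results}

For i.i.d.\ observations, weak and strong testability are equivalent
\cite{Erm,BSGM}, and Dembo and Peres \cite{DP} gave a topological criterion.
Nobel \cite{Nob} gave sufficient conditions for strong testability of ergodic
processes, and extended i.i.d.\ results to countable unions of uniformly ergodic
families. Ryabko \cite{R12} characterized asymmetric testability of
complementary pairs.

Ryabko conjectured that weak testability implies strong testability
\cite[Conjecture 5.1]{R19}. Yao \cite{Y1} disproved this, and his theorem is the
strongest separation we know of. His two hypotheses consist of specially coded
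processes, and his test need not converge on other ergodic processes. He
explicitly makes no claim about hypotheses with additional regularity, such as
closedness.

Ryabko also conjectured that uniform testability implies strong asymmetric
testability, and that the latter implies strong testability
\cite[Conjecture 5.2]{R19}. Yao \cite{Y2} proved the first implication and did
not address the second.

\subsection*{New results}

Our main theorem strengthens that of \cite{Y1}. The weak test now has to be
correct on every ergodic process, and one of the two hypotheses can be taken
either countable or closed in $\cE$. A \emph{B-process} (Bernoulli process) is a
stationary coding of an i.i.d.\ process.

\begin{main}\label{A}
There are disjoint nonempty sets $\cP,\cQ\subset\cE$ with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cQ$ is a countable discrete set of finite-order Markov chains with
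strictly positive transition probabilities. The set $\cP$ is closed in $\cE$ and
consists of B-processes.
\item Both $(\cE\setminus\cQ,\cQ)$ and $(\cP,\cE\setminus\cP)$ are weakly
testable.
\item Suppose a test outputs $1$ infinitely often, almost surely under every
$Q\in\cQ$. Then it outputs $1$ infinitely often, almost surely under every $P$
in a dense $G_\delta$ subset of $\cP$.
\end{enumerate}
In particular, none of $(\cP,\cQ)$, $(\cE\setminus\cQ,\cQ)$ and
$(\cP,\cE\setminus\cP)$ is strongly testable.
\end{main}

Write $\mu=\int_\cE P\,dW_\mu(P)$ for the ergodic decomposition of $\mu\in\cM$.
For a Borel set $S\subset\cE$, put
\[
 w_S(\mu)=W_\mu(S).
\]
A function is \emph{Baire one} if it is a pointwise limit of a sequence of
continuous functions. We abbreviate ``upper semicontinuous'' to usc.

\begin{main}\label{B}
\begin{enumerate}[label=\textup{(\alph*)}]
\item An arbitrary pair $(H_0,H_1)$ is strongly testable if and only if there
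are bounded usc affine functions $u_0,u_1:\cM\to\R$ such that $u_0>u_1$ on $H_0$
and $u_1>u_0$ on $H_1$.
\item A pair $(\cE\setminus H,H)$ is weakly testable if and only if $H$ is Borel
and $w_H$ is Baire one on $\cM$.
\end{enumerate}
\end{main}

Rosenblatt's mixing coefficients are
\[
 \alpha_P(n)=\sup\bigl\{|P(B\cap C)-P(B)P(C)|:
 B\in\sigma(x_t:t\le0),\ C\in\sigma(x_t:t\ge n)\bigr\}.
\]
They are nonincreasing in $n$ and never exceed $1/4$.

\begin{main}\label{C}
Every test $\varphi$ can be converted explicitly into a test $\tilde\varphi$
with the following property. Let $P\in\cE$ satisfy $\alpha_P(m)<1/4$ for some
$m$. If $\varphi_n\to i$ in $P$-probability, then $\tilde\varphi_n\to i$
$P$-almost surely.
\end{main}

Thus weak testability does imply strong testability for strongly mixing
processes, with no assumption on the rate. By Theorem~\ref{A}, the condition
$\alpha_P(m)<1/4$ cannot be relaxed to $\alpha_P(m)\le1/4$, nor replaced by the
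Bernoulli property.

\begin{main}\label{D}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every weakly asymmetrically testable pair is weakly testable.
\item Some strongly asymmetrically testable pair is not strongly testable.
\item Some weakly asymmetrically testable pair has no test, of any level
$\varepsilon<1$, that tends to $1$ almost surely under every alternative.
\end{enumerate}
\end{main}

Part (b) disproves the remaining implication of \cite[Conjecture 5.2]{R19}.
Part (c) shows that the weak-to-strong implication also fails for asymmetric
tests.

\subsection*{Sources of ideas}

From \cite{Y1} we take the idea of imitating the other hypothesis with
probabilities that tend to zero but are not summable. The marker coding in
Section~\ref{s:asym} is also adapted from there. Baire category is used for a
different impossibility result by Yao and Zhou \cite{YZ}, who also use a
data-dependent level, as we do in Theorem~\ref{D}(a). The proof of
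Theorem~\ref{B}(b) is a version of the classical approximation of affine Baire
one functions, due to Mokobodzki; see also \cite{OR}. Theorem~\ref{C} uses the
classical $L^2$ bound for the ergodic Hilbert transform \cite{Cot}.
Lemma~\ref{spread} was suggested by examples of non-tight compact sets of
measures such as Preiss's \cite{Pre}.

\section{Standard facts}

A function on $\Omega$ is \emph{local} if it depends on finitely many
coordinates. We metrize $\cM$ by
\[
 d(\mu,\nu)=\sum_{k\ge1}2^{-k}\sum_{v\in\{0,1\}^k}
 |\mu(x_1^k=v)-\nu(x_1^k=v)|.
\]
Balls in this metric are convex. Closures are taken in $\cM$ unless stated
otherwise. Besides the ergodic theorem, we use the following facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item For a homeomorphism of a compact metric space, the ergodic laws form a
$G_\delta$ subset of the invariant laws. For a closed set $F$, the map
$\mu\mapsto\mu(F)$ is usc.
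\item For Borel $S\subset\cE$, let $G_S$ be the set of $x\in\Omega$ whose
forward word frequencies converge to those of some member of $S$. Then $G_S$ is
Borel and $w_S(\mu)=\mu(G_S)$ for all $\mu\in\cM$.
\item The real Baire one functions on a metric space form a vector space. It is
closed under uniform limits and contains the bounded usc functions.
\item A bounded usc affine function on a metrizable compact convex set is the
pointwise limit of a decreasing sequence of continuous affine functions. On
$\cM$, every continuous affine function is a uniform limit of functions
$\mu\mapsto\int g\,d\mu$ with $g$ continuous, and hence with $g$ local. See
\cite[\S I.1]{Alf}.
\item The entropy rate $h$ is affine and usc on $\cM$. Ornstein's metric
$\bar d$ is complete, $\bar d$-convergence implies weak convergence, and the
B-processes are $\bar d$-closed. A mixing finite-order Markov chain $P$ is a
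B-process and is \emph{finitely determined}: for each $\varepsilon>0$ there is
$\delta>0$ such that every ergodic $\nu$ with $d(\nu,P)<\delta$ and
$|h(\nu)-h(P)|<\delta$ has $\bar d(\nu,P)<\varepsilon$. See
\cite[Chapters I and IV]{Shi}.
\end{enumerate}
Fact (F5) is needed only to show that the members of $\cP$ are B-processes.

\section{The criteria: proof of Theorem~\ref{B}}

\begin{lemma}\label{est}
Let $u:\cM\to\R$ be bounded, usc and affine. There are functions $\hat u_n$ of
$x_1^n$ such that $\hat u_n\to u(P)$ almost surely under every $P\in\cE$.
\end{lemma}

\begin{proof}
Take continuous affine functions $a_k\downarrow u$ as in (F4), and approximate
$a_k+2^{-k}$ to within $2^{-k-3}$. This gives local functions $g_k$ such that
$\int g_k\,d\mu$ decreases strictly to $u(\mu)$ for every $\mu\in\cM$.

For each $k$, some average
\[
 b_k=\frac1m\sum_{t=0}^{m-1}(g_k-g_{k+1})\circ T^t
\]
is nonnegative everywhere. Otherwise, for each $m$ pick a point $x^{(m)}$ where
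the $m$th average is negative. A weak limit point $\mu$ of the measures
$m^{-1}\sum_{t<m}\delta_{T^tx^{(m)}}$ is stationary and has
$\int(g_k-g_{k+1})\,d\mu\le0$, a contradiction.

Composing with a power of $T$, we may assume that $b_k$ depends only on
$x_1^{r_k}$ for some $r_k\ge1$. The function $b=\sum_kb_k\ge0$ satisfies
$\int b\,dP=\int g_1\,dP-u(P)<\infty$. Put
\[
 \hat b_n=\frac1n\sum_{k\le n}\ \sum_{0\le t\le n-r_k}b_k\circ T^t ,
\]
which is a function of $x_1^n$. Let $P\in\cE$. Since
$\hat b_n\le n^{-1}\sum_{0\le t<n}b\circ T^t$, the ergodic theorem gives
$\limsup\hat b_n\le\int b\,dP$ almost surely. It also gives
$\liminf\hat b_n\ge\sum_{k\le K}\int b_k\,dP$ for every $K$. Hence
$\hat b_n\to\int b\,dP$. Let $\hat u_n$ be the empirical average of $g_1$ over
the sample, minus $\hat b_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(a)]
Given $u_0$ and $u_1$, estimate both by Lemma~\ref{est}, and output $1$ exactly
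when the estimate of $u_1$ is the larger. This test is strongly consistent.

Conversely, given a strongly consistent test, put
\[
 u_i(\mu)=\sum_{N\ge1}2^{-N}\mu(\varphi_n=i\text{ for all }n\ge N).
\]
The events are closed and the series converges uniformly, so $u_i$ is bounded,
usc and affine. On $H_i$ we have $u_i>0=u_{1-i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(b)]
Suppose $\varphi$ is weakly consistent. Then
$H=\{P\in\cE:\int\varphi_n\,dP\to1\}$ is Borel. By bounded convergence,
\[
 \int\varphi_n\,d\mu=\int_\cE\int\varphi_n\,dP\,dW_\mu(P)
 \longrightarrow w_H(\mu)\qquad(\mu\in\cM),
\]
so $w_H$ is Baire one.

Conversely, let $f_k:\cM\to[0,1]$ be continuous with $f_k\to w_H$ pointwise. Let
$\mathcal A\subset C(\cM)$ be the convex set of functions
$\mu\mapsto\int g\,d\mu$ with $g$ local and $0\le g\le1$. We claim that, for
every $N$, the uniform distance between $\mathcal A$ and
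$\operatorname{conv}\{f_k:k\ge N\}$ is zero.

If not, the Hahn--Banach and Riesz theorems give a finite signed measure
$\lambda$ on $\cM$ and a number $c>0$ such that $\int(f_k-a)\,d\lambda\ge c$ for
all $k\ge N$ and $a\in\mathcal A$. Letting $k\to\infty$ gives
$\int(w_H-a)\,d\lambda\ge c$. Now $\rho=\int\mu\,d|\lambda|(\mu)$ is a finite
Borel measure on $\Omega$, so there is a clopen set $C$ with
$\rho(C\triangle G_H)<c$. For $a(\mu)=\mu(C)$, (F2) gives
\[
 \int(w_H-a)\,d\lambda\le\int\mu(C\triangle G_H)\,d|\lambda|(\mu)<c .
\]
This contradiction proves the claim.

Choose a member of $\mathcal A$ within $1/N$ of the $N$th convex hull. This
gives local functions $0\le g_N\le1$ with $\int g_N\,d\mu\to w_H(\mu)$ for every
$\mu$. For $P\in\cE$ the limit is $\one_H(P)\in\{0,1\}$, so $g_N\to\one_H(P)$ in
$L^1(P)$. After shifting, $g_N$ depends only on $x_1^{r_N}$, where
$r_1<r_2<\cdots$. Put $\varphi_n=\one\{g_N>1/2\}$ for $r_N\le n<r_{N+1}$, and
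$\varphi_n=0$ for $n<r_1$. This test is weakly consistent.
\end{proof}

The next lemma is our tool for verifying the Baire one condition. For $p=0$ its
hypothesis is Ryabko's criterion for asymmetric testability \cite{R12}.

\begin{lemma}\label{leak}
Let $S\subset\cE$ be nonempty and Borel, and let $0\le p<1$. If $w_S\ge1-p$ on
the closure $\overline S$, then there is a usc function $u$ on $\cM$ with
$w_S\le u\le w_S+p$.
\end{lemma}

\begin{proof}
Let $C$ be the closed convex hull of $S$. Each $\nu\in C$ has the form
$\int\mu\,d\lambda(\mu)$ for a probability measure $\lambda$ on the compact set
$\overline S$. Hence $\nu(G_S)\ge1-p$. Define
\[
 u(\mu)=\max\{t\in[0,1]:\mu\ge t\nu\text{ for some }\nu\in C\}.
\]
The set of triples $(\mu,\nu,t)\in\cM\times C\times[0,1]$ with $\mu\ge t\nu$ is
compact, because the inequality can be checked on cylinders. So the maximum
exists and $u$ is usc.

If $w_S(\mu)>0$, then $\mu\ge\int_SP\,dW_\mu(P)=w_S(\mu)\nu$ for some
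$\nu\in C$. Thus $u\ge w_S$. Conversely, $\mu\ge t\nu$ with $\nu\in C$ implies
$w_S(\mu)=\mu(G_S)\ge t(1-p)\ge t-p$.
\end{proof}

\section{Complementary hypotheses: proof of Theorem~\ref{A}}

\subsection{Construction}

Let $D\subset\cE$ be any set that is dense in $\cM$. We specialize to Markov
chains in Section~\ref{s:markov}. Since $\cM$ has no isolated points, every
nonempty open set contains infinitely many members of $D$. Write
$\cE=\bigcap_{s\ge0}O_s$ with each $O_s$ open, and put
\[
 p_s=\frac1{s+2}\qquad(s\ge0).
\]

A \emph{node} is a finite sequence $\sigma$ of pairs $(i,j)\in\N^2$. Its length
is $|\sigma|$, and its children are written $\sigma ij$. To each node we attach
a law $P_\sigma\in D$ and a closed ball $B_\sigma$ of positive radius centred at
$P_\sigma$. At the root these are arbitrary. Given $P_\sigma$ and $B_\sigma$,
with $s=|\sigma|$, we proceed in three steps. All points are chosen in the open
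ball with the same centre and radius as $B_\sigma$.

\begin{enumerate}[label=\textup{\arabic*.}]
\item Choose distinct laws $Q_{\sigma i}\in D\setminus\{P_\sigma\}$ with
$Q_{\sigma i}\to P_\sigma$ as $i\to\infty$. Put
\[
 R_{\sigma i}=(1-p_s)P_\sigma+p_sQ_{\sigma i},\qquad
 Y_\sigma=\{P_\sigma\}\cup\{Q_{\sigma i},R_{\sigma i}:i\in\N\}.
\]
The laws $R_{\sigma i}$ are not ergodic. The only accumulation point of
$Y_\sigma$ is $P_\sigma$.

\item Choose distinct laws $P_{\sigma ij}\in D\setminus Y_\sigma$ with
$d(P_{\sigma ij},R_{\sigma i})<2^{-i-j}$. This is possible because
$R_{\sigma i}$ is isolated in $Y_\sigma$.

\item The accumulation points of
$Z_\sigma=Y_\sigma\cup\{P_{\sigma ij}:i,j\in\N\}$ are $P_\sigma$ and the
$R_{\sigma i}$. So each $P_{\sigma ij}$ is isolated in $Z_\sigma$. Choose
$B_{\sigma ij}\subset B_\sigma\cap O_s$ with radius less than $2^{-s-i-j}$, and
less than one third of the distance from $P_{\sigma ij}$ to the rest of
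$Z_\sigma$. These balls are pairwise disjoint and do not meet $Y_\sigma$.
\end{enumerate}

For an infinite branch $\omega$, the balls $B_{\omega|s}$ shrink to a single
point $P_\omega$. It lies in every $O_s$, so it is ergodic. Define
\[
 \cP=\{P_\sigma\}_\sigma\cup\{P_\omega\}_\omega,\qquad
 \cQ=\{Q_{\sigma i}\}_{\sigma,i},\qquad
 \cR=\{R_{\sigma i}\}_{\sigma,i},\qquad L=\cP\cup\cQ\cup\cR .
\]
By Step 3, the sets $Y_\sigma$ are pairwise disjoint and contain no $P_\omega$.
In particular $\cP\cap\cQ=\emptyset$. Give the points of $Y_\sigma$
\emph{depth} $|\sigma|$, and the points $P_\omega$ depth $\infty$. The set
$L\cap B_\sigma$ is the disjoint union of $Y_\sigma$ and the sets
$L\cap B_{\sigma ij}$. All its points have depth at least $|\sigma|$.

\begin{lemma}\label{limits}
Let $\mu_n$ be distinct points of $L$ converging to $\mu$, and let $m\le\infty$
be the supremum of their depths. Then one of the following holds:
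\begin{itemize}
\item $\mu=P_\omega$ for some branch $\omega$, and $m=\infty$;
\item $\mu=P_\sigma$ for some $\sigma$ with $|\sigma|\le m$;
\item $\mu=R_{\sigma i}$ for some $\sigma,i$ with $|\sigma|<m$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $\sigma$ heavy if $B_\sigma$ contains infinitely many $\mu_n$. The root is
heavy. If there is an infinite branch of heavy nodes, the first case holds.
Otherwise some heavy node $\sigma$ has no heavy child.

If infinitely many $\mu_n$ lie in $Y_\sigma$, then $\mu=P_\sigma$ and
$|\sigma|\le m$. If not, then along a subsequence $\mu_n\in B_{\sigma i_nj_n}$
with the pairs $(i_n,j_n)$ distinct. Then $|\sigma|<m$ and
$d(\mu_n,R_{\sigma i_n})\to0$. Along a further subsequence, either $i_n$ is a
constant $i$ or $i_n\to\infty$. Accordingly $\mu=R_{\sigma i}$ or
$\mu=P_\sigma$.
\end{proof}

So every accumulation point of $L$ lies in $\cP\cup\cR$. It follows that $\cQ$
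is discrete and that $\overline\cP\cap\cE=\cP$.

\subsection{Weak testability against the complement}

Let $\cP_s$ be the set of points of $\cP$ of depth at most $s$. Let $\cQ_s$ be
the set of points of $\cQ$ of depth less than $s$, so that $\cQ_0=\emptyset$. We
apply Lemma~\ref{leak} to three kinds of sets $S$. In each case we use
Lemma~\ref{limits} and the formula
\[
 w_S(R_{\sigma i})=(1-p_{|\sigma|})\one_S(P_\sigma)
 +p_{|\sigma|}\one_S(Q_{\sigma i}).
\]

First take $S=\cP\cup\cQ$. Then $\overline S\setminus S\subset\cR$, and $w_S=1$
on $\overline S$. So $w_\cP+w_\cQ$ is usc.

Next take $S=\cP_s\cup\cQ_s$ or $S=\cP_s\cup\cQ_{s+1}$. All points of $S$ have
depth at most $s$. Hence $\overline S\setminus S$ consists of points
$R_{\sigma i}$ with $|\sigma|<s$, and both ergodic components of such a point
lie in $S$. So $w_S$ is usc in both cases. Subtracting shows that
$w_{\cQ_{s+1}}-w_{\cQ_s}$ is Baire one. By induction, every $w_{\cQ_s}$ is Baire
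one.

Finally take $S=\cP\cup\cQ_s$. Again $\overline S\setminus S\subset\cR$. If
$|\sigma|<s$, then $w_S(R_{\sigma i})=1$. Otherwise
$w_S(R_{\sigma i})=1-p_{|\sigma|}\ge1-p_s$. So there is a usc function $v_s$
with
\[
 \sup_{\cM}\,\bigl|w_\cP-(v_s-w_{\cQ_s})\bigr|\le p_s .
\]

Since $p_s\to0$, (F3) shows that $w_\cP$ is Baire one. Then so is
$w_\cQ=(w_\cP+w_\cQ)-w_\cP$. Theorem~\ref{B}(b) now gives
Theorem~\ref{A}(ii), since weak testability is symmetric in the two hypotheses.

\subsection{Failure of strong testability}

Let $\varphi$ be as in Theorem~\ref{A}(iii). The closed sets
$F_N=\{\varphi_n=0\text{ for all }n\ge N\}$ are null for every $Q\in\cQ$. Fix
$N$, and let $V\subset\cM$ be an open set that meets $\cP$. Since
$P_{\omega|s}\to P_\omega$, the set $V$ contains some $P_\sigma$.

Suppose $P_\sigma\in V$ and $P_\sigma(F_N)<c$, and put $s=|\sigma|$. For large
$i$ we have $R_{\sigma i}\in V$, and
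\[
 R_{\sigma i}(F_N)=(1-p_s)P_\sigma(F_N)<(1-p_s)c .
\]
Fix such an $i$. By upper semicontinuity, for large $j$ we have
$P_{\sigma ij}\in V$ and $P_{\sigma ij}(F_N)<(1-p_s)c$.

Start with $c=2$ and repeat this step. Because $\prod_{t\ge s}(1-p_t)=0$, we
find laws in $V\cap\cP$ that give $F_N$ arbitrarily small probability. Thus each
set $\{P\in\cP:P(F_N)<1/m\}$ is dense in $\cP$. It is also open in $\cP$, by
(F1). The space $\cP$ is Polish, being closed in the $G_\delta$ set $\cE$. By
Baire's theorem, the intersection of these sets over all $N$ and $m$ is a dense
$G_\delta$. Every $P$ in it has $P(F_N)=0$ for all $N$. This proves
Theorem~\ref{A}(iii).

\subsection{Markov chains and B-processes}\label{s:markov}

Now let $D$ be the set of stationary finite-order Markov chains with strictly
positive transition probabilities. These chains are mixing.

Every $\mu\in\cM$ is the limit of laws $\mu_n\in D\setminus\{\mu\}$ with
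$h(\mu_n)\to h(\mu)$. To see this, choose a fully supported i.i.d.\ law $\beta$
whose one-letter marginal differs from that of $\mu$. Let $\mu_n$ be the Markov
chain of order $n$ with the same $(n+1)$-letter marginal as
$\nu_n=(1-1/n)\mu+\beta/n$. Then $\mu_n\in D\setminus\{\mu\}$ and
$\mu_n\to\mu$. Also $h(\mu_n)\ge h(\nu_n)\ge(1-1/n)h(\mu)$, and upper
semicontinuity of $h$ gives $h(\mu_n)\to h(\mu)$.

We use this to refine the choices in the construction. Once $P_\sigma$ is
chosen, let $\delta_\sigma$ be the constant in (F5) for $P_\sigma$ and
$\varepsilon=2^{-|\sigma|}$. Take the radius of $B_\sigma$ less than
$\delta_\sigma$. In Steps 1 and 2, require also that
\[
 |h(Q_{\sigma i})-h(P_\sigma)|<\delta_\sigma/2,\qquad
 |h(P_{\sigma ij})-h(R_{\sigma i})|<\delta_\sigma/2 .
\]
By the previous paragraph, infinitely many choices remain available each time.
Since $h$ is affine, $|h(P_{\sigma ij})-h(P_\sigma)|<\delta_\sigma$, and so
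$\bar d(P_{\sigma ij},P_\sigma)<2^{-|\sigma|}$. Along any branch $\omega$, the
laws $P_{\omega|s}$ therefore form a $\bar d$-Cauchy sequence of B-processes.
Its $\bar d$-limit is its weak limit $P_\omega$, which is thus a B-process. This
completes the proof of Theorem~\ref{A}. \qed

\begin{remark}
Parts (ii) and (iii) were proved for every dense $D\subset\cE$. For example,
$\cQ$ can instead be a countable set of periodic processes.
\end{remark}

\begin{remark}
In a pair that is not strongly testable, neither hypothesis can be compact. In
particular, neither can be finite. Indeed, if $H_0\subset\cE$ is compact, then
$w_{H_0}$ is usc by Lemma~\ref{leak}, and Theorem~\ref{B}(a) applies with
$u_0=w_{H_0}$ and $u_1=1/2$. Nor can both hypotheses be countable: if
$H_i=\{P_{i,n}\}_n$, take $u_i=\sum_n2^{-n}w_{\{P_{i,n}\}}$.
\end{remark}

\section{The mixing threshold: proof of Theorem~\ref{C}}

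The idea is to average the test so that its errors on the future nearly coincide
with errors on the past. Put $\ell_k=k2^{k^2}$ and
$L_k=\sum_{t=k}^{\ell_k}1/t\ge k^2\log2$. Define
\[
 S_k^{\pm}=\frac1{L_k}\sum_{t=k}^{\ell_k}\frac{\varphi_k\circ T^{\pm t}}{t}
 \ \in[0,1].
\]
Then $S_k^+$ depends only on $x_{k+1},\dots,x_{\ell_k+k}$, and $S_k^-$ depends
only on the coordinates $x_t$ with $t\le0$. Let
$\tilde\varphi_n=\one\{S_k^+>1/2\}$, where $k$ is the largest index with
$\ell_k+k\le n$. If there is no such $k$, let $\tilde\varphi_n=0$.

There is an absolute constant $c$ such that
$|\sum_{t=a}^b\sin(t\theta)/t|\le c$ for all $1\le a\le b$ and all real
$\theta$. The spectral theorem for the unitary operator $f\mapsto f\circ T$
therefore gives $\|S_k^+-S_k^-\|_{L^2(P)}\le2c/L_k$ for every stationary $P$.
Hence
\begin{equation}\label{hilbert}
 \sum_k\|S_k^+-S_k^-\|_{L^1(P)}<\infty .
\end{equation}

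Let $P$ be as in the theorem. It suffices to prove that $S_k^+\to i$ almost
surely. Replacing $\varphi$ by $1-\varphi$ replaces $S_k^+$ by $1-S_k^+$, so we
may assume $i=0$. Then $\int S_k^+\,dP=\int\varphi_k\,dP\to0$.

Since $|S_k^+\circ T-S_k^+|\le2/(kL_k)$, the function $\limsup_kS_k^+$ is
$T$-invariant. So it equals a constant $\gamma$ almost surely. Suppose that
$\gamma>0$. We have
\[
 \int_0^1P\bigl(\{S_k^+>a\}\triangle\{S_k^->a\}\bigr)\,da
 =\|S_k^+-S_k^-\|_{L^1(P)} .
\]
By \eqref{hilbert}, we can fix $a\in(0,\gamma)$ for which the events
$E_k^\pm=\{S_k^\pm>a\}$ satisfy
\begin{equation}\label{sym}
 \sum_kP(E_k^+\triangle E_k^-)<\infty .
\end{equation}
Almost surely, infinitely many $E_k^+$ occur. On the other hand,
$P(E_k^+)\to0$ by Markov's inequality.

For each $J$, let $J'\ge J$ be the least index with
$P(\bigcup_{k=J}^{J'}E_k^+)\ge1/2$, and put
$U_J^\pm=\bigcup_{k=J}^{J'}E_k^\pm$. By minimality,
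$P(U_J^+)\le1/2+P(E_{J'}^+)$, so $P(U_J^+)\to1/2$. By \eqref{sym},
$P(U_J^+\triangle U_J^-)\to0$. The event $U_J^-$ depends on coordinates
$t\le0$, and $U_J^+$ on coordinates $t>J$. Therefore
\[
 \alpha_P(J)\ge P(U_J^-\cap U_J^+)-P(U_J^-)P(U_J^+)
 \longrightarrow\frac12-\frac14=\frac14 .
\]
Since $\alpha_P$ is nonincreasing, this contradicts $\alpha_P(m)<1/4$. Hence
$\gamma=0$. \qed

\section{Asymmetric tests: proof of Theorem~\ref{D}}\label{s:asym}

\subsection{Proof of part (a)}

We may assume $H_0\ne\emptyset$. Let $\psi^k$ be a test of level $2^{-k}$ that
tends to $1$ in probability on $H_1$. Let $\hat\mu_n\in\cM$ be the periodic law
obtained by repeating $x_1^n$. Then $\hat\mu_n\to P$ almost surely under each
$P\in\cE$. With the convention $1/0=\infty$, put
\[
 \kappa_n=\min\bigl\{n,\lceil1/d(\hat\mu_n,H_0)\rceil\bigr\},\qquad
 \varphi_n=\psi_n^{\kappa_n}.
\]

If $P\in H_0$, then $\kappa_n\to\infty$ almost surely. For every $K$ we have
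$P(\varphi_n=1)\le P(\kappa_n\le K)+2^{-K}$, so $P(\varphi_n=1)\to0$.

If $P\in H_1$, then $P(\psi_n^1=1)>1/2$ for some $n$, so
$P\notin\overline{H_0}$. Hence there is a constant $K$ with
$P(\kappa_n>K)\to0$, and
\[
 P(\varphi_n=0)\le P(\kappa_n>K)+\sum_{k\le K}P(\psi_n^k=0)\longrightarrow0 .
\]
This proves (a).

\subsection{The hypotheses for parts (b) and (c)}

Let $\Lambda=\N^2$. We call $k$ the row and $m$ the column of
$(k,m)\in\Lambda$. Let $\cN$ be the compact metrizable convex set of laws of
stationary processes $(Y_t)_{t\in\Z}$ with values in $\{0,1\}^\Lambda$. For
$\eta\in\cN$ and $l\in\Lambda$, put $q_\eta(l)=\eta(Y_0(l)=1)$. By the
\emph{support} of $\eta$ we mean the set $\{l:q_\eta(l)>0\}$. We will use the
following fact:
\begin{equation}\label{approx}
 \text{every $\eta\in\cN$ is a limit of ergodic laws $\eta'$ with
 $q_{\eta'}=q_\eta$.}
\end{equation}
To obtain such laws, concatenate independent copies of $(Y_1,\dots,Y_r)$, shift
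by a uniform random phase, and let $r\to\infty$.

We code $\eta$ as a binary process. Fix a bijection $\iota:\Lambda\to\N$. Let
$(\xi_t)$ be fair coin tosses independent of $Y$, and define $K_t\in\Lambda$ by
$\iota(K_t)=\min\{r\ge1:\xi_{t+r}=1\}$. Concatenate the blocks
\[
 \bigl(0,\,0,\,1,\,\xi_t,\,1,\,Y_t(K_t),\,1\bigr),\qquad t\in\Z,
\]
with block $1$ starting at an independent uniform position in $\{1,\dots,7\}$.
Call the resulting stationary law $P_\eta$.

The map $\eta\mapsto P_\eta$ is affine. It is also continuous, as one sees by
conditioning on $\xi$ and the phase and using bounded convergence. If $\eta$ is
ergodic, then so is $(Y,\xi)$, because $\xi$ is mixing. In that case $P_\eta$ is
a factor of a tower of height $7$ over an ergodic system, and so is ergodic.
Define
\begin{align*}
 \cK&=\{\eta\in\cN:q_\eta(k,m)\le1/k\text{ for all }k,m\},\\
 H_0&=\{P_\eta:\eta\in\cK\text{ ergodic}\},\\
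 H_1&=\{P_\eta:\eta\text{ ergodic, and }
      q_\eta(k,m)\to1\text{ as }m\to\infty\text{ for each }k\},\\
 H_1'&=\{P_\eta:\eta\text{ ergodic, and for each $k$, }
      q_\eta(k,m)=1\text{ for all large }m\}.
\end{align*}

\begin{lemma}
The pair $(H_0,H_1)$ is weakly asymmetrically testable, and $(H_0,H_1')$ is
strongly asymmetrically testable.
\end{lemma}

\begin{proof}
The word $00$ occurs only at the start of a block. So blocks $1,\dots,r$ can be
read from $x_1^{7(r+1)}$. Define a statistic $\chi_{l,r}$ as follows. Find the
first $t$ with $1\le t\le r-\iota(l)$ and $K_t=l$, and output $Y_t(l)$. If there
is no such $t$, or the sample cannot be parsed, output $0$. The search depends
only on $\xi$, so
\[
 P_\eta(\chi_{l,r}=1)=(1-e_{l,r})\,q_\eta(l),
\]
where $e_{l,r}$ does not depend on $\eta$ and tends to $0$ as $r\to\infty$.

Fix $k$, and choose $r_1<r_2<\cdots$ with $e_{(k,m),r_m}\le2^{-m}$. Let
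$\psi_n=\chi_{(k,m),r_m}$ for $7(r_m+1)\le n<7(r_{m+1}+1)$, and let $\psi_n=0$
for $n<7(r_1+1)$. This test has level $1/k$. It tends to $1$ in probability on
$H_1$, and almost surely on $H_1'$ by the Borel--Cantelli lemma. The case $k=2$
also shows that $H_0\cap H_1=\emptyset$.
\end{proof}

The next lemma says that an affine bound valid on $\cK$ also holds for finitely
supported laws that violate the constraints defining $\cK$, provided they do so
far enough along each row.

\begin{lemma}\label{spread}
Let $I\subset\Lambda$ be finite and let $\eta_0\in\cK$. Let $\cN_0$ be the set
of $\eta\in\cN$ under which the process $(Y_t|_I)_{t\in\Z}$ has the same law as
under $\eta_0$. Suppose $f:\cN\to\R$ is affine and $f\le a$ on $\cN_0\cap\cK$.
Then there are integers $m_k$ such that $\Gamma=\{(k,m):m\ge m_k\}$ is disjoint
from $I$, and $f(\eta)\le a$ for every $\eta\in\cN_0$ whose support is a finite
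subset of $I\cup\Gamma$.
\end{lemma}

\begin{proof}
Let $\cC(m_1,\dots,m_k)$ be the set of finitely supported $\eta\in\cN_0$ such
that
\[
 q_\eta(i,m)=0\quad\text{if } i\le k,\ m<m_i,\ (i,m)\notin I;
 \qquad q_\eta(i,m)\le1/i\quad\text{if } i>k .
\]
We choose $m_k$ inductively, larger than every column occurring in $I$, so that
$f\le a$ on $\cC(m_1,\dots,m_k)$. For $k=0$ this bound holds by hypothesis.

Suppose $m_1,\dots,m_{k-1}$ have been chosen and no admissible $m_k$ works. Then
we can successively choose
\[
 \eta_j\in\cC(m_1,\dots,m_{k-1},n_j)\quad\text{with}\quad f(\eta_j)>a
 \qquad(j=1,\dots,k),
\]
where $n_j$ exceeds every column occurring in $I$ or in the supports of
$\eta_1,\dots,\eta_{j-1}$. Let $\bar\eta=k^{-1}\sum_{j=1}^k\eta_j$. If
$(k,m)\notin I$, then at most one $\eta_j$ has $q_{\eta_j}(k,m)>0$, so
$q_{\bar\eta}(k,m)\le1/k$. If $(k,m)\in I$, then
$q_{\bar\eta}(k,m)=q_{\eta_0}(k,m)\le1/k$. The other constraints are preserved
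by averaging. Thus $\bar\eta\in\cC(m_1,\dots,m_{k-1})$, although
$f(\bar\eta)>a$. This contradiction completes the induction.

Every $\eta$ in the conclusion of the lemma lies in $\cC(m_1,\dots,m_k)$ for all
large $k$.
\end{proof}

\subsection{Proof of part (b)}

We show that $(H_0,H_1')$ is not strongly testable. Suppose $\varphi_n\to1$
almost surely on $H_1'$. The function
\[
 f_N(\eta)=P_\eta(\varphi_n=1\text{ for some }n\ge N)
\]
is affine and lower semicontinuous. We claim that the relatively open set
$\{\eta\in\cK:f_N(\eta)>1/2\}$ is dense in $\cK$.

If not, then by \eqref{approx} there are an ergodic $\eta_0\in\cK$ and a
neighbourhood $V$ of $\eta_0$ in $\cN$ such that $f_N\le1/2$ on $V\cap\cK$.
Basic neighbourhoods involve only finitely many coordinates. So $V$ contains the
set $\cN_0$ of Lemma~\ref{spread} for some finite $I$. Apply the lemma with
$f=f_N$ and $a=1/2$ to obtain $\Gamma$.

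Modify the process with law $\eta_0$ by setting all coordinates in $\Gamma$ to
$1$, and all coordinates outside $I\cup\Gamma$ to $0$. The resulting law $\eta$
is ergodic and $P_\eta\in H_1'$, so $f_N(\eta)=1$. But setting all but finitely
many coordinates in $\Gamma$ to $0$ exhibits $\eta$ as a limit of laws covered
by the lemma. Lower semicontinuity gives $f_N(\eta)\le1/2$. This contradiction
proves the claim.

By (F1) and \eqref{approx}, the ergodic laws form a dense $G_\delta$ in the
compact set $\cK$. Baire's theorem gives an ergodic $\eta\in\cK$ with
$f_N(\eta)>1/2$ for all $N$. Under $P_\eta\in H_0$, the test outputs $1$
infinitely often with probability at least $1/2$. This proves (b).

\subsection{Proof of part (c)}

Let $\psi$ have level $\varepsilon\in(0,1)$ on $H_0$. Put
\[
 f_N(\eta)=P_\eta(\psi_n=1\text{ for all }n\ge N),\qquad
 f(\eta)=\lim_Nf_N(\eta)=P_\eta(\psi_n\to1).
\]
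These functions are affine, each $f_N$ is usc, and $f_N\le f$. Fix
$\varepsilon'\in(\varepsilon,1)$. We will find $P_\eta\in H_1$ with
$f(\eta)\le\varepsilon'$.

By \eqref{approx} and continuity, $P_\eta(\psi_n=1)\le\varepsilon$ for all
$\eta\in\cK$ and all $n$. So $f\le\varepsilon$ on $\cK$. Lemma~\ref{spread},
with $I=\emptyset$, gives a set $\Gamma$ such that $f(\eta)\le\varepsilon$
whenever the support of $\eta$ is a finite subset of $\Gamma$. Enumerate
$\Gamma=\{l_1,l_2,\dots\}$. Let $\cD$ be the set of ergodic $\eta$ such that
$q_\eta=0$ outside $\Gamma$ and $q_\eta(l_r)=1$ for all large $r$.

\medskip\noindent\emph{Claim.}
Let $\eta\in\cD$, let $V$ be an open neighbourhood of $\eta$, and let
$p\in(0,1)$. Suppose $f_N(\eta)<\varepsilon+c$ with $c>0$. Then there is
$\eta'\in\cD\cap V$ with $f_N(\eta')<\varepsilon+(1-p)c$, such that $q_{\eta'}$
is obtained from $q_\eta$ by changing finitely many values from $1$ to $1-p$.

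\medskip
To prove the claim, for $a<b\le\infty$ let $\eta^{a,b}$ be obtained from $\eta$
by setting the coordinates $l_r$ with $a<r\le b$ to zero. As $a\to\infty$, we
have $\eta^{a,\infty}\to\eta$. Choose $a$ so large that $q_\eta(l_r)=1$ for all
$r>a$ and
\[
 \zeta=(1-p)\eta+p\eta^{a,\infty}\in V .
\]
The support of $\eta^{a,\infty}$ is a finite subset of $\Gamma$, so
$f_N(\eta^{a,\infty})\le\varepsilon$. Hence $\zeta$ lies in the open set
$V'=V\cap\{f_N<\varepsilon+(1-p)c\}$. For large finite $b$, the law
$(1-p)\eta+p\eta^{a,b}$ also lies in $V'$. By \eqref{approx}, so does an ergodic
law $\eta'$ with the same function $q$ as this mixture. This proves the claim.

Write the set of ergodic laws in $\cN$ as $\bigcap_{N\ge1}O_N'$ with each $O_N'$
open. Start from the deterministic law that is $1$ on $\Gamma$ and $0$
elsewhere, and put $V_0=\cN$. We apply the claim repeatedly, using $p=1/(s+1)$
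in the $s$th application overall. The applications are grouped into phases
$N=1,2,\dots$.

In phase $N$, use $f_N$ and $V=V_{N-1}$, starting with $c=1$. Apply the claim at
least once, and continue until the current law has $f_N<\varepsilon'$. This
takes finitely many steps, because every tail of the product
$\prod_s(1-1/(s+1))$ is zero. Then choose an open neighbourhood $V_N$ of the
current law whose closure in $\cN$ satisfies
\[
 \overline{V_N}\subset V_{N-1}\cap O_N'\cap\{f_N<\varepsilon'\}.
\]

Let $\eta$ be a limit point of the resulting sequence of laws. It lies in every
$\overline{V_N}$, so it is ergodic and $f(\eta)\le\varepsilon'$. Each value
$q(l_r)$ starts at $1$ and is changed at most once. The $s$th application
changes finitely many values, each to $1-1/(s+1)$. Therefore $q_\eta(l_r)\to1$
as $r\to\infty$. Since $\Gamma$ contains a tail of every row, $P_\eta\in H_1$.
Yet $P_\eta(\psi_n\to1)\le\varepsilon'<1$. This proves (c), and completes the
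proof of Theorem~\ref{D}. \qed

\begin{thebibliography}{99}

\bibitem{Alf} E.~M. Alfsen, \emph{Compact Convex Sets and Boundary Integrals},
Springer, 1971.

\bibitem{BSGM} P.~Boeken, E.~Skapinakis, K.~Genin and J.~M. Mooij, Topological
criteria for hypothesis testing with finite-precision measurements,
arXiv:2601.13946, 2026.

\bibitem{Cot} M.~Cotlar, A unified theory of Hilbert transforms and ergodic
theorems, \emph{Rev. Mat. Cuyana} 1 (1955), 105--167.

\bibitem{DP} A.~Dembo and Y.~Peres, A topological criterion for hypothesis
testing, \emph{Ann. Statist.} 22 (1994), 106--117.

\bibitem{Erm} M.~Ermakov, On consistent hypothesis testing,
\emph{J. Math. Sci.} 225 (2017), 751--769.

\bibitem{MW} G.~Morvai and B.~Weiss, On classifying processes,
\emph{Bernoulli} 11 (2005), 523--532.

\bibitem{Nob} A.~B. Nobel, Hypothesis testing for families of ergodic
processes, \emph{Bernoulli} 12 (2006), 251--269.

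\bibitem{OR} E.~Odell and H.~P. Rosenthal, A double-dual characterization of
separable Banach spaces containing $\ell^1$, \emph{Israel J. Math.} 20 (1975),
375--384.

\bibitem{Pre} D.~Preiss, Metric spaces in which Prohorov's theorem is not
valid, \emph{Z. Wahrsch. Verw. Gebiete} 27 (1973), 109--116.

\bibitem{R12} D.~Ryabko, Testing composite hypotheses about discrete ergodic
processes, \emph{TEST} 21 (2012), 317--329. See also arXiv:0905.4937.

\bibitem{R19} D.~Ryabko, \emph{Asymptotic Nonparametric Statistical Analysis of
Stationary Time Series}, Springer, 2019. arXiv:1904.00173.

\bibitem{Shi} P.~C. Shields, \emph{The Ergodic Theory of Discrete Sample
Paths}, American Mathematical Society, 1996.

\bibitem{Y1} S.~Yao, Weak but not strong asymptotic testability,
arXiv:2607.26476, 2026.

\bibitem{Y2} S.~Yao, Uniform testability implies asymmetric testability,
arXiv:2608.07854, 2026.

\bibitem{YZ} S.~Yao and Y.~Zhou, A spectral boundary for independence
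learnability, arXiv:2610.38999, 2026.

\end{thebibliography}
\end{document}
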